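\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{indentfirst}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}

\title{Newton polyhedra and positivity\\ of trilinear generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textsc{Abstract.} {\small Let $Q$ be a real polynomial in three variables, of degree at most one in each, with $Q(0)=1$. For $\beta\ge 2$ we determine exactly when $Q^{-\beta}$ has nonnegative Taylor coefficients. The answer is a Newton polyhedron in three angles attached to $Q$, and the same condition is necessary for every $\beta>0$. We then prove the conjecture of Baryshnikov, Melczer, Pemantle and Straub on the pairs $(a,b)$ for which
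\[
\frac{1}{1-(x+y+z)+a(xy+yz+zx)+bxyz}
\]
has a nonnegative diagonal, which includes a conjecture of Straub and Zudilin. We also find the exact range of positivity for integrals of products of dilated Laguerre polynomials of order $\alpha\ge1$.}

\medskip
{\small Keywords: positive Taylor coefficients, diagonals, sums of squares, transference, Laguerre polynomials.}

\section{Introduction}

Call a real polynomial $Q(x_1,x_2,x_3)$ \emph{trilinear} if it has degree at most one in each variable and $Q(0)=1$. We study the signs of the Taylor coefficients of $Q^{-\beta}$, where $\beta>0$.

The first examples with nonnegative coefficients are due to Szeg\H{o} \cite{Sz}. Stronger ones were found by Askey and Gasper \cite{AG} and Koornwinder \cite{Ko}, and large families by Scott and Sokal \cite{SS}. Gillis, Reznick and Zeilberger \cite{GRZ} asked for necessary and sufficient conditions for positivity of this kind. In probability the same question is the existence problem for multivariate negative binomial laws \cite{VJ}. It has been answered when nonnegativity is required for all $\beta>0$ at once \cite{Be, GM}, but to our knowledge not for any fixed $\beta$ in three variables.

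Particular attention has been paid to the symmetric case
\begin{equation}\label{sym}
Q_{a,b}=1-(x_1+x_2+x_3)+a(x_1x_2+x_2x_3+x_3x_1)+bx_1x_2x_3 .
\end{equation}
Let $\delta_n$ be the coefficient of $(x_1x_2x_3)^n$ in $1/Q_{a,b}$, and put
\begin{equation}\label{thr}
\mathfrak b(a)=\begin{cases}
\min\big[\,6(1-a),\ 2-3a+2(1-a)^{3/2}\,\big] & (a\le1),\\
-a^3 & (a\ge1).
\end{cases}
\end{equation}
Baryshnikov, Melczer, Pemantle and Straub \cite[Conjecture 6]{BMPS} conjectured that
\begin{equation}\label{conj}
\delta_n\ge0\ \text{ for all } n\quad\Longleftrightarrow\quad b\le\mathfrak b(a).
\end{equation}
For $a\le 1$ this is the diagonal part of a conjecture of Straub \cite{St} (see also \cite{KZ}). For $a\ge1$ it was proposed, with strict positivity, by Straub and Zudilin \cite[Conjecture 3.3]{SZ}. The asymptotic analysis in \cite{BMPS} shows that the condition is necessary, and that $\delta_n>0$ for all large $n$ when $b<\mathfrak b(a)$. For $0\le a\le1$ sufficiency follows from \cite{AG, St}.

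In outline, our method parallels the work of Cho and Chung \cite{CC} on ${}_2F_3$ functions, which builds on Gasper's sums of squares \cite{Ga}. One expands in squares on a boundary face of the parameter region, and a transference principle then carries positivity to the Newton polyhedron behind that face. Here the squares are those of spherical harmonics and Legendre polynomials. On one face a cubic transformation takes their place, and in one region the transference is supplied by a maximum principle.

We first classify the trilinear $Q$ with nonnegative $Q^{-\beta}$ for every $\beta\ge2$ (Theorem \ref{T1}). With the help of that result we prove \eqref{conj} in full (Theorem \ref{T2}). The last section treats Laguerre integrals (Theorem \ref{T3}). We do not classify the exponents $\beta<2$. In particular, we do not prove Straub's conjecture for the off-diagonal coefficients of $1/Q_{a,b}$.

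We write $f\succeq0$ when all Taylor coefficients of $f$ at the origin are nonnegative. In Sections 2--4 the indices $i,j,k$ denote $1,2,3$ in some order, and sums over $k$ have three terms. We use Pringsheim's theorem in the following form: if $q$ is a polynomial in one variable, $q(0)=1$, $q^{-\beta}\succeq0$ and $q>0$ on $[0,1)$, then $q$ has no zero in the open unit disc.

\section{Transference and necessary conditions}

Every trilinear polynomial can be written uniquely as
\begin{equation}\label{Q1}
Q=\prod_k(1-s_kx_k)-\sum_k r_kx_ix_j(1-s_kx_k)-\tau x_1x_2x_3 .
\end{equation}
Multiplying out gives
\begin{gather}
Q=1-\sum_k s_kx_k-\sum_k c_kx_ix_j+bx_1x_2x_3,\label{Q2}\\
c_k=r_k-s_is_j,\qquad b=\sum_k r_ks_k-s_1s_2s_3-\tau .\nonumber
\end{gather}

The first part of the next proposition is the positivity-preserving substitution of \cite{GRZ, St}.

\begin{proposition}[transference]\label{P1}\mbox{}
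\begin{itemize}
\item[\rm(i)] For fixed $\beta>0$, the property $Q^{-\beta}\succeq0$ is preserved when the $s_k$ are increased and $r_1,r_2,r_3,\tau$ are kept fixed.
\item[\rm(ii)] The property that $Q^{-\beta}\succeq0$ for all $\beta\ge2$ is preserved when $b$ is decreased and the $s_k,c_k$ are kept fixed.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{Q1}, replacing $s_k$ by $s_k+\epsilon_k$ turns $Q^{-\beta}$ into
\[
\prod_k(1-\epsilon_kx_k)^{-\beta}\cdot
Q\Big(\frac{x_1}{1-\epsilon_1x_1},\frac{x_2}{1-\epsilon_2x_2},\frac{x_3}{1-\epsilon_3x_3}\Big)^{-\beta},
\]
which proves (i). Part (ii) follows from
\[
(Q-\epsilon x_1x_2x_3)^{-\beta}=\sum_{m\ge0}\frac{(\beta)_m}{m!}(\epsilon x_1x_2x_3)^mQ^{-\beta-m}.\qedhere
\]
\end{proof}

\begin{definition}
Suppose that all $s_k,r_k$ are nonnegative. Define $\phi_k\in[0,\pi/2]$ by $\sin^2\phi_k=s_is_j/r_k$ if $s_is_j<r_k$, and by $\phi_k=\pi/2$ otherwise. Put
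\[
\rho=\sqrt{r_1r_2r_3},\qquad \phi=\min\big(\phi_1+\phi_2+\phi_3,\ \pi/2\big).
\]
When all $s_k,c_k$ are nonnegative, put $b^*=\big(\sum_k\sqrt{s_kc_k}\big)^2$.
\end{definition}

\begin{lemma}\label{L1}
If $\rho>0$ and all $s_k,c_k$ are nonnegative, then
\[
b^*-b=\tau+2\rho\sin(\phi_1+\phi_2+\phi_3).
\]
\end{lemma}

\begin{proof}
We have $s_is_j=r_k\sin^2\phi_k$ and $c_k=r_k\cos^2\phi_k$. Hence
\[
s_1s_2s_3=\rho\sin\phi_1\sin\phi_2\sin\phi_3,\qquad
\sqrt{s_ic_is_jc_j}=\rho\sin\phi_k\cos\phi_i\cos\phi_j .
\]
By \eqref{Q2}, $b^*-b=\tau-2s_1s_2s_3+2\sum_k\sqrt{s_ic_is_jc_j}$. Now apply the addition formula for the sine.
\end{proof}

\begin{proposition}\label{P2}
If $Q^{-\beta}\succeq0$ for some $\beta>0$, then
\begin{equation}\label{crit}
s_k\ge0,\quad r_k\ge0\quad(k=1,2,3),\qquad \tau\ge-2\rho\sin\phi .
\end{equation}
\end{proposition}

\begin{proof}
The coefficient of $x_k$ is $\beta s_k$, so $s_k\ge0$.

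Suppose that $\sigma_1,\sigma_2\ge0$ and $[(1-\sigma_1x_1)(1-\sigma_2x_2)-Dx_1x_2]^{-\beta}\succeq0$. The coefficient of $x_2$ is
\[
\beta(1-\sigma_1x_1)^{-\beta}\Big(\sigma_2+\frac{Dx_1}{1-\sigma_1x_1}\Big).
\]
Its Taylor series converges for $0\le x_1<1/\sigma_1$, so it is nonnegative there. This forces $D\ge0$. Setting $x_k=0$ in $Q$, we conclude that $r_k\ge0$.

Next fix $0\le x_3<1/s_3$ and put $X=x_3/(1-s_3x_3)$. Then $Q/(1-s_3x_3)$ equals
\[
\big(1-(s_1+r_2X)x_1\big)\big(1-(s_2+r_1X)x_2\big)-(r_3+\tau X+r_1r_2X^2)x_1x_2 .
\]
Each coefficient of $Q^{-\beta}$ with respect to $x_1,x_2$ is analytic in $|x_3|<1/s_3$, and is therefore nonnegative at the chosen point. By the preceding paragraph, $r_3+\tau X+r_1r_2X^2\ge0$ for all $X\ge0$. Thus $\tau\ge-2\rho$, which is \eqref{crit} when $\phi=\pi/2$.

It remains to exclude the case $\phi<\pi/2$, $\tau<-2\rho\sin\phi$. Here all $r_k,c_k$ are positive. The two strict inequalities survive a small increase of the $s_k$, so by Proposition \ref{P1}(i) we may assume that all $s_k$ are positive. Lemma \ref{L1} gives $b>b^*>0$. Choose positive numbers $y_1,y_2,y_3$ with $c_ky_iy_j=\sqrt{s_kc_k/b^*}$, and put $\gamma=b^*y_1y_2y_3$. Then $\sum_k c_ky_iy_j=1$ and $\sum_k s_ky_k=\gamma$. Moreover,
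\[
\gamma^2=\Big(\frac{b^*s_1s_2s_3}{c_1c_2c_3}\Big)^{1/2}=\sum_k\tan\phi_i\tan\phi_j<1,
\]
because $\phi_1+\phi_2+\phi_3<\pi/2$. The polynomial
\[
Q(ty_1,ty_2,ty_3)=(1-t^2)(1-\gamma t)+\gamma\,(b/b^*-1)\,t^3
\]
is therefore positive on $[0,1]$ and negative at $t=-1$. It has a zero in $(-1,0)$, contrary to Pringsheim's theorem.
\end{proof}

\section{An expansion in squares}

As in Koornwinder's proof \cite{Ko}, the squares come from an addition formula. The relevant one here belongs to the unit sphere $S^5\subset\mathbb C^3$. Let $C_N^\beta$ denote the Gegenbauer polynomial.

\begin{lemma}\label{L2}
Let $p_k\ge0$, $p_1+p_2+p_3=1$ and $\beta\ge2$. Then the trigonometric polynomial $C_N^\beta\big(\sum_k p_k\cos\theta_k\big)$ has nonnegative Fourier coefficients.
\end{lemma}

\begin{proof}
Put $u_\theta=(\sqrt{p_k}\,e^{\mathrm i\theta_k})_{k=1}^3\in S^5$. The real inner product of $u_\theta$ and $u_0$ is $\sum_k p_k\cos\theta_k$.

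The space of spherical harmonics of degree $M$ is invariant under rotations of the three complex coordinates. It therefore has an orthonormal basis $\mathcal H_M$, for the normalized surface measure, whose members satisfy $H(u_\theta)=e^{\mathrm i\,\mathbf m(H)\cdot\theta}H(u_0)$ with $\mathbf m(H)\in\mathbb Z^3$. The addition theorem \cite[Ch.~IV]{SW} reads
\[
\sum_{H\in\mathcal H_M}H(u)\overline{H(v)}=\frac{M+2}{2}\,C_M^2(\langle u,v\rangle).
\]
Inserting it in Gegenbauer's connection formula \cite[18.18.16]{DLMF}, we obtain
\[
C_N^\beta\Big(\sum_k p_k\cos\theta_k\Big)
=\sum_{0\le l\le N/2}\frac{(\beta-2)_l(\beta)_{N-l}}{l!\,(3)_{N-l}}
\sum_{H\in\mathcal H_{N-2l}}|H(u_0)|^2e^{\mathrm i\,\mathbf m(H)\cdot\theta}.
\]
All the weights are nonnegative for $\beta\ge2$.
\end{proof}

\begin{proposition}\label{P3}
If all $s_k,c_k$ are nonnegative and $b\le b^*$, then $Q^{-\beta}\succeq0$ for every $\beta\ge2$.
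\end{proposition}

\begin{proof}
By Proposition \ref{P1}(ii) and continuity, we may assume that $b=b^*$ and that all $s_k,c_k$ are positive. Put
\[
p_k=\sqrt{s_kc_k/b^*},\qquad w=b^*x_1x_2x_3,\qquad z_k=\frac{s_kx_k}{p_k\sqrt w}.
\]
Then $\sum_k p_k=1$ and $z_k^{-1}=c_kx_ix_j/(p_k\sqrt w)$, so that
\[
Q=1-\sqrt w\,\sum_k p_k(z_k+z_k^{-1})+w .
\]
The generating function of the Gegenbauer polynomials gives
\[
Q^{-\beta}=\sum_{N\ge0}w^{N/2}\,C_N^\beta\Big(\sum_k p_k\,\frac{z_k+z_k^{-1}}2\Big).
\]
The $N$th term is a polynomial in $x_1,x_2,x_3$ with no monomial of degree below $N$. By Lemma \ref{L2} it is a nonnegative combination of the products $w^{N/2}z_1^{m_1}z_2^{m_2}z_3^{m_3}$, and each of these is a positive multiple of a monomial.
\end{proof}

\section{Newton polyhedra and nonnegative powers}

\begin{theorem}\label{T1}
For a trilinear polynomial $Q$, written as in \eqref{Q1}, the following are equivalent.
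\begin{itemize}
\item[\rm(a)] $Q^{-\beta}\succeq0$ for some $\beta>0$.
\item[\rm(b)] $Q^{-\beta}\succeq0$ for every $\beta\ge2$.
\item[\rm(c)] All $s_k,r_k$ are nonnegative and $\tau\ge-2\sqrt{r_1r_2r_3}\,\sin\phi$.
\end{itemize}
The number $2$ in {\rm(b)} cannot be lowered.
\end{theorem}

\begin{proof}
In view of Proposition \ref{P2}, only (c)$\Rightarrow$(b) needs proof. If $\tau\ge0$, then (b) is obvious when all $s_k$ vanish, and Proposition \ref{P1}(i) gives the general case.

So let $\tau<0$, which forces $\rho>0$. If $\phi_1+\phi_2+\phi_3\ge\pi/2$, replace each $s_k$ by $\epsilon s_k$, where $\epsilon\in(0,1]$ is the least number for which the sum of the angles equals $\pi/2$. By Proposition \ref{P1}(i) it suffices to treat the new polynomial. We may thus assume that all $c_k$ are nonnegative and $\phi=\phi_1+\phi_2+\phi_3$. Now Lemma \ref{L1} gives $b\le b^*$, and Proposition \ref{P3} applies.

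Finally, take $s_k=s\le1/2$, $r_k=1$ and $\tau=8s^3-6s$. Then (c) holds with equality. The coefficient of $x_1x_2x_3$ in $Q^{-\beta}$ is
\[
\beta^3s^3+3\beta^2s+\beta\tau=\beta s\big[3(\beta-2)+(\beta^2+8)s^2\big],
\]
which is negative for any $\beta<2$ once $s>0$ is small.
\end{proof}

\begin{remark}
The Newton polyhedron of a set $E\subset[0,\infty)^3$ is the convex hull of $E+[0,\infty)^3$. Fix positive $r_k$ and let $\tau=-2\rho\sin\psi$ with $0\le\psi\le\pi/2$. Then the inequality in (c) says that $(\phi_1,\phi_2,\phi_3)$ lies in the Newton polyhedron of
\[
(\psi,0,0),\qquad(0,\psi,0),\qquad(0,0,\psi).
\]
\end{remark}

For \eqref{sym} we have $s_k=1$, $r_k=1-a$ and $\tau=2-3a-b$. Also $\phi=\pi/2$ exactly when $a\ge-3$, and $b^*=-9a$ for $a\le0$. This gives the following.

\begin{corollary}\label{C1}
For $\beta\ge2$, we have $Q_{a,b}^{-\beta}\succeq0$ if and only if
\[
a\le-3,\quad b\le-9a,\qquad\text{or}\qquad -3\le a\le1,\quad b\le2-3a+2(1-a)^{3/2}.
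\]
\end{corollary}

\section{The generating function of the diagonal}

From now on $F(z)={}_2F_1(\frac13,\frac23;1;z)$. Let $\lambda_0,\lambda_1,\lambda_2$ be the roots of
\[
q(\lambda)=\lambda^3-3\lambda^2+3a\lambda+b,
\]
and put
\[
\Lambda=\lambda_0\lambda_1\lambda_2=-b,\qquad L=1-\Lambda T,\qquad \ell_i=1-\lambda_i^3T .
\]
Hypergeometric formulas for such diagonals are known \cite{ABKM, SZ}. We include a short proof of the one we need.

\begin{lemma}\label{L3}
Let $U=(1-a)T-a(a^2+b)T^2$. Then $L^3-27U=\ell_0\ell_1\ell_2$ and
\begin{equation}\label{gf}
\sum_{n\ge0}\delta_nT^n=\frac1L\,F\Big(\frac{27U}{L^3}\Big)=\frac1L\,F\Big(1-\frac{\ell_0\ell_1\ell_2}{L^3}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The elementary symmetric functions of the $\lambda_i^3$ are $27(1-a)-3b$, $27a^3+27ab+3b^2$ and $-b^3$. This proves the first identity.

The coefficients in \eqref{gf} are polynomials in $a,b$, so we may assume $|1-a|<1$. With $T=x_1x_2x_3$, $V=U/T$ and $W=a^3T$, we have $aQ_{a,b}=\prod_i(1-ax_i)-V$. Expanding $1/Q_{a,b}$ in powers of $V$ and taking the diagonal gives
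\[
\sum_n\delta_nT^n=a\sum_{j,k\ge0}\binom{j+k}{j}^3V^kW^j .
\]
MacMahon's identity, a terminating case of Whipple's quadratic transformation \cite[16.6.1]{DLMF}, states that
\[
\sum_{j+k=N}\binom Nj^3V^kW^j=\sum_{0\le m\le N/2}\frac{(N+m)!}{m!^3(N-2m)!}(VW)^m(V+W)^{N-2m}.
\]
Summing over $N$ yields
\[
\sum_n\delta_nT^n=a\sum_{m\ge0}\frac{(3m)!}{m!^3}\frac{(VW)^m}{(1-V-W)^{3m+1}}.
\]
Since $VW=a^3U$ and $1-V-W=aL$, this is \eqref{gf}.
\end{proof}

\section{The boundary for $a\le1$}

Straub and Zudilin \cite{SZ} used Ramanujan's cubic transformation to prove that the diagonal of Szeg\H{o}'s function is positive. We show that it can be made to work along the whole curve $b=\mathfrak b(a)$, $a\le1$.

\begin{proposition}\label{P4}
If $a\le1$ and $b=\mathfrak b(a)$, then $\delta_n\ge\delta_1^n\ge0$ for all $n\ge1$.
\end{proposition}

\begin{proof}
Put $r=1-a$, and let $r_0$ be the positive solution of $2r^{3/2}=3r+1$. Substitution shows that $5/3<\sqrt{r_0}<7/4$. We have
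\[
b=3r-1+2r^{3/2}\quad(r\le r_0),\qquad b=6r\quad(r\ge r_0).
\]
In both cases $b\le6r$ and $|b+1-3r|\le2r^{3/2}$. As
\[
q(\lambda)=(\lambda-1)^3-3r(\lambda-1)+b+1-3r,
\]
the roots are real. We order them by $\lambda_0\ge\lambda_1\ge\lambda_2$.

\paragraph{Step 1. Reduction to a cube root.}
Define $Y=\sum_{m\ge1}Y_mT^m$ by
\[
(\ell_0\ell_1\ell_2)^{1/3}=L-9Y,
\]
so that $Y_1=r$. The cubic transformation \cite{BB} is
\[
F\Big(1-\Big(\frac{1-z}{1+2z}\Big)^3\Big)=(1+2z)F(z^3).
\]
Taking $z=3Y/(L-6Y)$ in it, we deduce from \eqref{gf} that
\begin{equation}\label{cubic}
\sum_n\delta_nT^n=\sum_{m\ge0}\frac{(3m)!}{m!^3}\frac{Y^{3m}}{(L-6Y)^{3m+1}}.
\end{equation}
Here $L-6Y=1-(6r-b)T-6\sum_{m\ge2}Y_mT^m$ and $\delta_1=6r-b\ge0$. It therefore suffices to prove $Y_m\ge0$ for $m\ge2$.

\paragraph{Step 2. Reduction to $Y_3$.}
Write
\[
K(x)=\prod_i(x-\lambda_i^3)=x^3-E_1x^2+E_2x-E_3 .
\]
The product of the principal values $(x-\lambda_i^3)^{1/3}$ is analytic off the interval $I=[\lambda_2^3,\lambda_0^3]$. Near infinity it equals $x+b-9\sum_{m\ge1} Y_mx^{1-m}$. On the upper side of $I$ its imaginary part is $\frac{\sqrt3}2|K|^{1/3}$, since $\sin(\pi/3)=\sin(2\pi/3)$. Cauchy's formula gives
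\[
Y_m=\int_\R x^{m-2}\,\omega(x)\,dx\quad(m\ge2),\qquad \omega=\frac{\sqrt3}{18\pi}\,|K|^{1/3}\,\mathbf 1_I .
\]
Thus $Y_m\ge0$ if $m$ is even or if $\lambda_2\ge0$.

Let $\lambda_2<0$. We claim that $\lambda_0\ge|\lambda_2|$, or equivalently $\lambda_1\le3$. If $r\le4$, this follows from $\lambda_1\le1+\sqrt r$. If $r>4$, it follows from $q(3)=9-3r<0$.

Hence for $0<x\le|\lambda_2|^3$ both $x$ and $-x$ lie in $I$. For such $x$, the difference $g(x)=\omega(x)-\omega(-x)$ has the sign of
\[
\frac{K(x)^2-K(-x)^2}{4x}=-(x^2+E_2)(E_1x^2+E_3).
\]
Since $E_1=27r-3b>0$, the right side is a concave function of $x^2$. It is nonnegative at $x=|\lambda_2|^3$, and $g\ge0$ beyond that point. So there is $x_0\ge0$ with $g\le0$ on $(0,x_0)$ and $g\ge0$ on $(x_0,\infty)$. For odd $m\ge3$ we obtain
\[
Y_m=\int_0^\infty x^{m-2}g(x)\,dx\ \ge\ x_0^{m-3}\int_0^\infty xg(x)\,dx=x_0^{m-3}\,Y_3 .
\]

\paragraph{Step 3. The sign of $Y_3$.}
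If $r\le r_0$, then $\lambda_0=\lambda_1=1+\sqrt r$ and $\lambda_2=1-2\sqrt r$. With $\eta=-(\lambda_2/\lambda_0)^3$, the binomial theorem gives
\[
729\,Y_3=\lambda_0^9(1+\eta)^2(4-5\eta).
\]
This is nonnegative, because $\sqrt r<7/4$ implies $\eta<(10/11)^3<4/5$.

If $r\ge r_0$, then $b=6r$. Comparing coefficients in $L^2Y-9LY^2+27Y^3=U$, we find
\[
Y_2=r^3-3r-1,\qquad Y_3=6rY_2-9r^3=3r(2r+1)(r^2-2r-2).
\]
This is positive, because $r>25/9>1+\sqrt3$.
\end{proof}

\section{The region $a\ge1$}

Regard $\lambda=(\lambda_0,\lambda_1,\lambda_2)$ as independent variables, and define $\delta_n(\lambda)$ by the last expression in \eqref{gf}. It is a real symmetric polynomial, homogeneous of degree $3n$. For $\lambda=(1,\zeta,\bar\zeta)$ put
\[
B=|\zeta|^2,\qquad S=3B-1-2\re\zeta^3 .
\]
Comparing the coefficients of $1,T,T^3$ and the values at $T=1$, we see that
\begin{equation}\label{LS}
L=1-BT,\qquad L^3-\ell_0\ell_1\ell_2=-ST(1-T)+(1-B)^3T^2 .
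\end{equation}
We shall prove that $\delta_n(1,\zeta,\bar\zeta)>0$ on the closure of
\[
\mathcal D=\{\zeta\in\mathbb C:\ |\zeta|<1,\ S>0\}.
\]

\subsection{Squares on the boundary}

\begin{lemma}\label{L4}
$\delta_n(1,\zeta,\bar\zeta)>0$ on the boundary of $\mathcal D$.
\end{lemma}

\begin{proof}
If $S=0$ and $|\zeta|\le1$, then $\zeta\ne0$, and \eqref{LS} gives $\delta_n\ge B^n>0$.

If $|\zeta|=1$, then $0\le S\le4$. The generating function is $(1-T)^{-1}F\big(-ST/(1-T)^2\big)$, whence
\[
\delta_n={}_4F_3\left[\begin{array}{c}-n,\ n+1,\ 1/3,\ 2/3\\ 1/2,\ 1,\ 1\end{array}\biggr|\ \frac S4\right].
\]
By Clausen's formula \cite[16.12.2]{DLMF}, the Legendre polynomial satisfies
\[
P_n\big(\sqrt{1-y}\big)^2={}_3F_2\big(-n,n+1,\tfrac12;1,1;y\big).
\]
The $m$th terms of the two series, at the same argument, have ratio
\[
\frac{(1/3)_m(2/3)_m}{(1/2)_m^2}=\frac{\sqrt3}2\sum_{k\ge0}\frac{(1/6)_k^2}{k!\,(m+2/3)_k},
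\]
where we have used Gauss's sum. For $k\ge1$,
\[
\frac1{(m+2/3)_k}=\frac1{(k-1)!}\int_0^1y^{m-1/3}(1-y)^{k-1}dy .
\]
So the ratio is the $m$th moment of a positive measure $\mu$ on $[0,1]$, consisting of an atom at $1$ and a positive density. Therefore
\[
\delta_n=\int_0^1P_n\big(\sqrt{1-Sy/4}\big)^2\,d\mu(y)>0.\qedhere
\]
\end{proof}

\subsection{A differential equation}

In this subsection $\{i,j,k\}=\{0,1,2\}$. Put
\begin{gather*}
\theta_i=\lambda_i\frac{\partial}{\partial\lambda_i},\qquad u_i=\frac{\Lambda}{\lambda_i^3-\Lambda},\qquad\gamma_{ij}=1+u_i+u_j,\\
\mathcal R_{ij}=\theta_i\theta_j-u_i\theta_i-u_j\theta_j,\qquad
\mathcal L=\gamma_{12}\mathcal R_{01}-\gamma_{01}\mathcal R_{12}.
\end{gather*}
Since $(1+u_i)/u_i=\lambda_i^3/\Lambda$, the product of these three quotients is $1$. Equivalently,
\begin{equation}\label{E}
E:=1+u_0+u_1+u_2=-(u_0u_1+u_1u_2+u_2u_0).
\end{equation}

\begin{lemma}\label{L5}
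Let $w=\ell_0\ell_1\ell_2/L^3$, and let $G$ be $F(w)$ or $F(1-w)$. Then $\mathcal L(G/L)=0$. In particular $\mathcal L\delta_n=0$.
\end{lemma}

\begin{proof}
Let a dot denote $w\,d/dw$. Both functions satisfy the hypergeometric equation
\[
2G+9\dot G=9(1/w-1)\ddot G .
\]
Put $t=\Lambda T/L$. Then $1/L=1+t$, $\theta_it=t(1+t)$ and $w=\prod_i(1-t/u_i)$. Further,
\[
A_i:=\theta_i\log w=\frac3L-\frac3{\ell_i}=\frac{3t(1+t)}{t-u_i},\qquad \theta_jA_i=3t(1+t).
\]
It follows that
\begin{equation}\label{first}
\theta_i(G/L)=(tG+A_i\dot G)/L .
\end{equation}
Differentiating once more and using the hypergeometric equation, we get
\begin{align*}
L\,\mathcal R_{ij}(G/L)&=-t\gamma_{ij}G+t(1+t)(2G+9\dot G)+A_iA_j\ddot G\\
&=-t\gamma_{ij}G+9t(1+t)\ddot G\,\Big[\frac1w-1+\frac{t(1+t)}{(u_i-t)(u_j-t)}\Big].
\end{align*}
Multiplied by $(u_0-t)(u_1-t)(u_2-t)$, the bracket becomes
\[
t\,(u_0u_1+u_1u_2+u_2u_0+u_k)-t^2\gamma_{ij},
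\]
and this is $-t(1+t)\gamma_{ij}$ by \eqref{E}. So $\mathcal R_{ij}(G/L)$ is $\gamma_{ij}$ times a function that does not depend on the pair $i,j$, and $\mathcal L(G/L)=0$. The last assertion holds because $\mathcal L$ does not involve $T$.
\end{proof}

We now work on the cone
\[
\mathcal C=\{\lambda_0(1,\zeta,\bar\zeta):\ \lambda_0>0,\ \zeta\in\mathcal D\},
\]
where $\theta_1,\theta_2$ act as Wirtinger derivatives. The $u_i$ are finite there.

\begin{lemma}\label{L6}
For each $n\ge0$ there is a smooth function $h>0$ on $\mathcal C$, homogeneous of degree $3n$, with $\mathcal Lh=0$.
\end{lemma}

\begin{proof}
Let $T_0=\lambda_0^{-3}$, and note that $T_0<1/\Lambda$. For $T_0\le T<1/\Lambda$ we have $w\le0$. There the function $f=F(w)/L$ is analytic, and it is positive by Euler's integral.

Put $R=(-\ell_0\ell_1\ell_2)^{1/3}$, which is positive for $T>T_0$. The connection formula \cite[15.8.2]{DLMF} gives
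\[
f=\frac{\Gamma(1/3)}{\Gamma(2/3)^2}\,\frac1R\;{}_2F_1\Big(\frac13,\frac13;\frac23;\frac1w\Big)
+\frac{\Gamma(-1/3)}{\Gamma(1/3)^2}\,\frac L{R^2}\;{}_2F_1\Big(\frac23,\frac23;\frac43;\frac1w\Big).
\]
By \eqref{LS} and homogeneity, $L^3+R^3>0$ for $T>T_0$, so $1/w=-L^3/R^3<1$. The formula therefore continues $f$ analytically to all $T>T_0$, and $\mathcal Lf=0$ persists. For $T\ge1/\Lambda$ we have $L\le0$ and $0\le1/w<1$. Since $\Gamma(-1/3)<0$, the function $f$ is positive there as well.

As a function of $1/T$, the quantity $1-1/w$ has a simple zero at $0$, by \eqref{LS}. Both hypergeometric functions have logarithmic singularities at $1$. Thus $f=T^{-1}(f_1+f_2\log T)$ for large $T$, with $f_1,f_2$ analytic in $\lambda$ and $1/T$. We may therefore define
\[
h(\lambda)=\int_{T_0}^\infty f\,T^{-n-1}\,dT>0
\]
and differentiate under the integral sign. Homogeneity follows by rescaling $T$.

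The lower limit depends only on $\lambda_0$. Consequently
\[
\mathcal Lh=3\gamma_{12}T_0^{-n}\,(\theta_1f-u_0f)\big|_{T=T_0}.
\]
At $T=T_0$ we have $w=0$ and $t=u_0$, so \eqref{first} gives $\theta_1f=u_0f$. Hence $\mathcal Lh=0$.
\end{proof}

\subsection{Transference to the interior}

\begin{proposition}\label{P5}
If $a\ge1$ and $b\le-a^3$, then $\delta_n>0$ for all $n$.
\end{proposition}

\begin{proof}
Let $v$ be a real function on $\mathcal C$, homogeneous of degree $3n$, with $\mathcal Lv=0$. Substitute $\theta_0=3n-\theta_1-\theta_2$ and set $\lambda_0=1$. The second-order part of $-\mathcal L$ becomes
\[
\kappa\,\theta_1\theta_2+\gamma_{12}\,\theta_1^2,\qquad\kappa=\gamma_{01}+\gamma_{12}.
\]
Here $\gamma_{12}$ is real and $\gamma_{02}=\overline{\gamma_{01}}$. Using $\gamma_{ij}=E-u_k$ and \eqref{E}, we find
\begin{gather*}
|\kappa|^2-\gamma_{12}^2=\gamma_{01}\gamma_{02}+\gamma_{01}\gamma_{12}+\gamma_{02}\gamma_{12}=E(E+1),\\
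E=-u_0u_1u_2\sum_i\frac1{u_i}=\frac{|u_1|^2S}{1-B}>0 .
\end{gather*}
Thus $|\kappa|>|\gamma_{12}|$. In the coordinate $\log\zeta$, the real linear equation $\re(-\bar\kappa\,\mathcal Lv)=0$ has principal symbol proportional to
\[
|\kappa|^2|\xi|^2+\gamma_{12}\re(\bar\kappa\xi^2)\qquad(\xi\in\mathbb C),
\]
which is positive for $\xi\ne0$. So the equation is elliptic in $\mathcal D$, and its coefficients are smooth.

Both $\delta_n$ and $h$ solve it. Hence $\delta_n/h$ solves an elliptic equation with no term of order zero. Suppose that $\delta_n\le0$ somewhere in $\mathcal D$. By Lemma \ref{L4} the set of such points is compact in $\mathcal D$, so $\delta_n/h$ attains a nonpositive minimum in $\mathcal D$. By Hopf's strong maximum principle \cite[Theorem 3.5]{GT}, it is constant on a component of $\mathcal D$. This contradicts the positivity of $\delta_n$ near the boundary. Thus $\delta_n(1,\zeta,\bar\zeta)>0$ on the closure of $\mathcal D$.

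Now let $a>1$ and $d=(-b)^{1/3}\ge a$. The cubic $q$ is strictly increasing, so it has one real root $\lambda_0$ and two conjugate roots. From $q(d)=3d(a-d)\le0$ we get $\lambda_0\ge d$, and then $|\lambda_1|^2=d^3/\lambda_0\le\lambda_0^2$. For $\zeta=\lambda_1/\lambda_0$ we thus have $|\zeta|\le1$ and $S=27(a-1)/\lambda_0^3>0$. Therefore $\delta_n=\lambda_0^{3n}\delta_n(1,\zeta,\bar\zeta)>0$.

If $a=1$, then $U=-(1+b)T^2\succeq0$, and \eqref{gf} gives $\delta_n\ge(-b)^n>0$.
\end{proof}

\section{The conjecture on diagonals}

\begin{theorem}\label{T2}
The diagonal coefficients $\delta_n$ of $1/Q_{a,b}$ are all nonnegative if and only if $b\le\mathfrak b(a)$. In that case they are all positive, unless $b=6(1-a)$.
\end{theorem}

\begin{proof}
The condition $b\le6(1-a)$ is necessary because $\delta_1=6(1-a)-b$. By \cite[Theorem 7]{BMPS}, infinitely many $\delta_n$ are negative if
\[
-3\le a\le1,\quad b>2-3a+2(1-a)^{3/2},\qquad\text{or}\qquad a\ge1,\quad b>-a^3 .
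\]
For $a\le-3$ the minimum in \eqref{thr} is $6(1-a)$. This proves necessity.

Sufficiency for $a\ge1$ is Proposition \ref{P5}. Let $a\le1$ and $b\le\mathfrak b(a)$. Since $6(1-a)\le-9a$ for $a\le-3$, Corollary \ref{C1} shows that $Q_{a,b}^{-2}\succeq0$. Hence
\[
-\frac{\partial}{\partial b}\frac1{Q_{a,b}}=\frac{x_1x_2x_3}{Q_{a,b}^2}\succeq0 .
\]
For $n\ge1$, the coefficient $\delta_n$ is a nonconstant polynomial in $b$, so it is strictly decreasing on $(-\infty,\mathfrak b(a)]$. Proposition \ref{P4} completes the proof.
\end{proof}

\section{Integrals of Laguerre polynomials}

For $\alpha>-1$ and positive $\sigma_1,\dots,\sigma_p$, consider
\begin{equation}\label{lag}
\int_0^\infty L_{n_1}^\alpha(\sigma_1t)\cdots L_{n_p}^\alpha(\sigma_pt)\,t^\alpha e^{-t}\,dt .
\end{equation}
For $p=3$ these integrals are known to be nonnegative in the following cases.
\begin{itemize}
\item $\sigma=(\frac13,\frac13,\frac13)$ and $\alpha\ge-1/2$ (Szeg\H{o} \cite{Sz}).
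\item $\sigma=(\frac12,\frac12,\frac12)$ and $\alpha\ge(\sqrt{17}-5)/2$ (Askey and Gasper \cite{AG}).
\item $\sigma=(\epsilon,1-\epsilon,1)$ with $0<\epsilon<1$, and $\alpha\ge0$ (Koornwinder \cite{Ko}).
\end{itemize}
Koornwinder's points and their permutations form the edges of a triangle. For $\alpha\ge1$ the triangle can be filled in, and the resulting range is exact.

\begin{theorem}\label{T3}
Let $\alpha\ge1$ and $p\ge3$. The integrals \eqref{lag} are nonnegative for all $n_1,\dots,n_p$ if and only if every $\sigma_i\le1$ and $\sigma_1+\cdots+\sigma_p\le2$.
\end{theorem}

\begin{proof}
The generating function of \eqref{lag} is $\Gamma(\alpha+1)Q^{-\alpha-1}$, where
\[
Q=\prod_i(1-x_i)\cdot\Big(1+\sum_i\frac{\sigma_ix_i}{1-x_i}\Big).
\]
The linear terms show that $\sigma_i\le1$ is necessary. With $\Sigma=\sum_i\sigma_i$ we have
\[
Q(x,\dots,x)=(1-x)^{p-1}\big(1+(\Sigma-1)x\big),
\]
so $\Sigma\le2$ is necessary by Pringsheim's theorem.

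Conversely, let $p=3$. If $\Sigma=2$, then in \eqref{Q2} we have $s_k=c_k=1-\sigma_k$ and $b=1=b^*$, so Proposition \ref{P3} applies. The case $\Sigma<2$ follows from the multiplication formula \cite[18.18.12]{DLMF}, which expresses $L_n^\alpha(\epsilon t)$ as a nonnegative combination of the $L_m^\alpha(t)$ when $0<\epsilon\le1$.

For $p\ge4$, the two smallest dilations, say $\sigma_1$ and $\sigma_2$, have sum at most $1$. By Koornwinder's case and orthogonality, $L_{n_1}^\alpha(\sigma_1t)L_{n_2}^\alpha(\sigma_2t)$ is a nonnegative combination of the $L_m^\alpha((\sigma_1+\sigma_2)t)$. Induction on $p$ finishes the proof.
\end{proof}

\begin{remark}
In particular, for $\alpha\ge1$ the inequality
\[
\int_0^\infty L_k^\alpha(t)L_m^\alpha(t)L_n^\alpha(t)\,t^\alpha e^{-\nu t}\,dt\ge0
\]
holds for all $k,m,n$ exactly when $\nu\ge3/2$. The theorem of Askey and Gasper gives $\nu\ge2$. The endpoint $\nu=3/2$ says that the orthogonal functions $e^{-t/2}L_n^\alpha(t)$ have nonnegative linearization coefficients. This fails for $\alpha=0$, where $k=m=n=1$ gives the value $-2/27$.
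\end{remark}

\end{document}
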